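\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sym}{{\mathfrak S}}
\newcommand{\Der}{{\mathcal D}}

\begin{document}

\title{The polytope of derangement characters\\ of the finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A derangement character of $GL_n(q)$ is a positive definite function of the dimension of the space of fixed vectors. These functions are the linear analogues of the block characters of the symmetric groups. The normalized derangement characters form an $n$-dimensional polytope, whose shape has been known only for small $n$. We prove that it is a simplex exactly when $n\le 6$ or $n\in\{8,9,11,12\}$, that it has $n^{\Theta(\log n)}$ facets, and that it has $\exp(n^{1+o(1)})$ extreme points. All statements are uniform in $q$. The proofs rest on a product formula for the Fourier transform of derangement functions, which turns the problem into one about particles on the integer line.
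\end{abstract}

\section{Introduction}

By a \emph{character} of a group we mean a positive definite class function, and we call it \emph{normalized} if it equals $1$ at the identity. The normalized characters of a finite group form a simplex. Those which depend on the group element only through a given statistic form a section of this simplex, and the section may be a complicated polytope.

For the symmetric group $\Sym_n$ and the number of cycles the section is as simple as possible. Gnedin, Gorin and Kerov \cite{GGK} showed that these \emph{block characters} form a simplex, with vertices given by the $n$ characters of Foulkes \cite{Foulkes}. Whether a function of the number of cycles is positive definite is decided by its Fourier coefficients at the $n$ hook diagrams.

The model for that work was an earlier problem about the group $GL_n(q)$. Put
$$r(g)=\dim\ker(g-1).$$
A real function of $r(g)$ is a \emph{derangement function}, and a positive definite one is a \emph{derangement character}. On permutation matrices $r$ is the number of cycles. By a theorem of Skudlarek \cite{Sk}, conjectured by Thoma \cite{Thoma}, every extreme character of $GL_\infty(q)$ is the product of a derangement character and a linear one.

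Let $\Der_n(q)$ be the polytope of normalized derangement characters of $GL_n(q)$. Gnedin and Kerov \cite{GK} raised the problem of finding its extreme points and met an irregular pattern, which is recorded in \cite[Section 8]{GGK}. Among the values $n\le22$, the polytope is a simplex for $n\le6$ and for $n=8,9,11,12$, and for no others. To our knowledge the simplex question has stayed open for larger $n$, and the growth of the numbers of facets and extreme points was not known.

In this paper we treat all $n$ and $q$. We show first that the list above is complete:
$$
\Der_n(q)\text{ is a simplex}\iff n\in\{1,2,3,4,5,6,8,9,11,12\}.
$$
So for $n\ge13$ no basis can play the role of the Foulkes characters.

We then measure how far $\Der_n(q)$ is from a simplex. Let $F_n(q)$ and $E_n(q)$ be the numbers of its facets and of its extreme points. Thus $F_n(q)$ is the least number of Fourier coefficients whose signs decide positive definiteness of derangement functions. We prove that, with absolute constants $c,C>0$,
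$$
 e^{c\log^2 n}\le F_n(q)\le e^{C\log^2 n},\qquad e^{cn}\le E_n(q)\le e^{Cn\log^2n}\qquad(n\ge2).
$$
For block characters both numbers equal $n$. The upper bound on $F_n(q)$ comes with an explicit test. Out of roughly $q^n$ irreducible characters it is enough to check one cuspidal character and the unipotent characters whose diagrams have at most $2\log_{3/2}(n+1)$ distinct row lengths. We do not obtain an exact list of the facets or of the extreme points, and a factor $\log^2n$ separates the two bounds on $\log E_n(q)$.

All these results come from one formula. The Fourier coefficient of a derangement function at an irreducible character with unipotent part $\lambda$ is, up to a positive factor, a linear functional of the polynomial
$$
 P_\lambda(z)=\prod_{i=1}^n\bigl(z-q^{\,i-\lambda'_i}\bigr),
$$
and every linear functional occurs. We view the exponents $i-\lambda'_i$ as particles on $\mathbb Z$. Moving two particles at a time gives convex relations among the $P_\lambda$, which eliminate most diagrams. In terms of the unoccupied sites the functionals become divided differences, and this lets us construct many faces.

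The decomposition of derangement characters into irreducibles, which is our starting point, is due to \cite{GK}, as is the description of $\Der_n(q)$ by inequalities indexed by diagrams. Related character sums for hook diagrams were evaluated by Lewis and Morales \cite{LM}. At $q=1$ the determinant in Section \ref{S_Fourier} becomes a formula for shifted elementary symmetric functions, see Okounkov and Olshanski \cite{OO}. Varying two arguments of a symmetric multi-affine function is a classical device, used for instance by Hoeffding \cite{Hoeffding}. The truncated powers in Section \ref{S_facets} are borrowed from the theory of splines \cite{deBoor}.

We proceed in the following order. Section \ref{S_Fourier} contains the product formula, and Section \ref{S_polytope} the convex relations and the upper bounds. The simplex question is settled in Section \ref{S_simplex}. In Section \ref{S_rows} we find faces formed by diagrams with few rows. They give the lower bounds on $F_n(q)$ and $E_n(q)$ in Sections \ref{S_facets} and \ref{S_extremes}. In Section \ref{S_sym} we return to the symmetric groups.

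\section{The Fourier transform of derangement functions}\label{S_Fourier}

Throughout, $n\ge2$, $q$ is a prime power and $t=1/q$. We write $(t)_m=\prod_{i=1}^m(1-t^i)$ and use freely that $(t)_m>1/4$. The column lengths of a Young diagram $\lambda$ are $\lambda'_1\ge\lambda'_2\ge\cdots$.

The statistic $r$ takes all the values $0,\dots,n$ on $GL_n(q)$. Hence the functions
$$
 \psi_j(g)=\prod_{i=0}^{j-1}\bigl(q^{r(g)}-q^i\bigr),\qquad 0\le j\le n,
$$
form a basis of the space of derangement functions. A derangement function $f$ is a character if and only if $\langle f,\chi\rangle\ge0$ for all irreducible $\chi$.

We recall some standard facts, see \cite[Chapter IV]{Mac} and \cite{Zel}. Parabolic induction, denoted $\circ$, is a commutative and associative product on the characters of the groups $GL_m(q)$, $m\ge0$.

\begin{enumerate}
\item The unipotent characters $\chi^\lambda$ of $GL_{|\lambda|}(q)$, labelled so that $\chi^{(m)}=1$, multiply like the Schur functions.
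\item The irreducible characters of $GL_n(q)$ are, without repetition, the products $\chi^\lambda\circ\eta$, where $\eta$ is an irreducible character of $GL_{n-|\lambda|}(q)$ whose cuspidal support does not contain the trivial character of $GL_1(q)$. We call $\lambda$ the \emph{type} of such a product. Cuspidal characters of $GL_n(q)$ exist and have type $\varnothing$.
\item For a character $\chi$ of $GL_m(q)$ put $\delta(\chi)=\chi(e)/\prod_{i=1}^m(q^i-1)$. Then $\delta$ is multiplicative with respect to $\circ$, and
$$\delta(\chi^\lambda)=q^{\sum(i-1)\lambda_i}\Big/\prod_h(q^h-1),$$
where $h$ runs over the hook lengths of $\lambda$.
\end{enumerate}

\begin{definition}
For $|\lambda|\le n$ put
$$X(\lambda)=\{i-\lambda'_i:1\le i\le n\},\qquad P_\lambda(z)=\prod_{x\in X(\lambda)}(z-q^x).$$
The elements of $X(\lambda)$ are the \emph{particles} of $\lambda$. The other integers not exceeding $n$ are its \emph{holes}.
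\end{definition}

The holes are the numbers $\lambda_j-j+1$, $j\ge1$. Every set $X$ of $n$ integers not exceeding $n$ has the form $\{i-\lambda'_i\}$ for a unique diagram $\lambda$ with at most $n$ columns, and
\begin{equation}\label{eq_size}
 |\lambda|=\binom{n+1}2-\sum_{x\in X}x .
\end{equation}

\begin{theorem}\label{T_Fourier}
There is a linear bijection $f\mapsto\Phi_f$ between derangement functions on $GL_n(q)$ and linear functionals on the real polynomials of degree at most $n$, such that
$$\langle f,\chi\rangle=\delta(\chi)\,\Phi_f(P_\lambda)$$
for every irreducible character $\chi$ of type $\lambda$.
\end{theorem}

\begin{proof}
The function $\psi_{n-j}$ is the permutation character on linearly independent $(n-j)$-tuples of vectors. Hence it is the $\circ$-product of the regular character of $GL_{n-j}(q)$ and $\chi^{(j)}$. Put $\widetilde\psi_j=\psi_{n-j}/\prod_{i=1}^{n-j}(q^i-1)$. The three facts above and the Pieri rule give, as in \cite{GK},
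$$
 \langle\widetilde\psi_j,\chi\rangle=\delta(\chi)\,a_j(\lambda),\qquad a_j(\lambda)=\sum_\mu\frac{\delta(\chi^\mu)}{\delta(\chi^\lambda)},
$$
where $\lambda/\mu$ runs over horizontal strips of size $j$. Let $v_\lambda(y)=\sum_ja_j(\lambda)y^j$. It suffices to find an invertible linear map, independent of $\lambda$, which sends $P_\lambda$ to $v_\lambda$.

Put $l_i=\lambda'_i+n-i$ and $u_i=t^{l_i}$. Since $\prod_h(1-t^h)=\prod_i(t)_{l_i}\big/\prod_{i<j}(1-t^{l_i-l_j})$, the hook formula can be written as
$$
 \delta(\chi^\lambda)=C_{n,q}\det\bigl[u_i^{\,j}/(t)_{l_i}\bigr]_{i,j=1}^n,
$$
with $C_{n,q}$ independent of $\lambda$. To remove a horizontal strip is to decrease some of the $l_i$ by $1$. Decreasing $l_i$ multiplies the $(i,j)$ entry by $q^j(1-u_i)$. If the new sequence does not come from a diagram, then the new matrix has two equal rows or a zero row. We may therefore sum over all subsets of rows, and get
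$$
 v_\lambda(y)=\frac{\det\bigl[(1+q^jy)\,u_i^{j-1}-q^jy\,u_i^{j}\bigr]}{\det\bigl[u_i^{j-1}\bigr]}.
$$
Expand the numerator by linearity in the columns. If column $j$ contributes its second summand and column $j+1$ its first, the term vanishes. So for some $m$ exactly the last $m$ columns contribute their second summands. The determinant with exponents $0,\dots,n-m-1,n-m+1,\dots,n$ equals $e_m(u)\det[u_i^{j-1}]$, where $e_m$ is the elementary symmetric polynomial. The numbers $w_i=q^nu_i$ are the roots of $P_\lambda$, and we obtain
$$
 v_\lambda(y)=\sum_{m=0}^n(-1)^me_m(w)\;q^{-\binom m2}\,y^m\prod_{j=1}^{n-m}(1+q^jy).
$$
The required map is thus $z^{n-m}\mapsto q^{-\binom m2}y^m\prod_{j=1}^{n-m}(1+q^jy)$. It is invertible, because these $n+1$ polynomials vanish to different orders at $y=0$.
\end{proof}

\section{Essential diagrams}\label{S_polytope}

Let $\Pi_n$ be the convex hull of the polynomials $P_\lambda$ with $|\lambda|=n$. We call a diagram of size $n$ \emph{essential} if $P_\lambda$ is a vertex of $\Pi_n$.

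By \eqref{eq_size}, the polynomials in $\Pi_n$ are monic and have a common constant term. On the affine space of all such polynomials, the sum $\kappa(P)$ of the inverse roots of $P$ is an affine function. For $1\le k\le n$ let $\Pi_{n,k}$ be the convex hull of those $P_\lambda$, $|\lambda|=n$, for which $\lambda_1\le k$. Let $\rho_k$ be the diagram of size $n$ whose rows have length $k$, except that the last one may be shorter.

\begin{lemma}\label{L_rho}
The polytope $\Pi_n$ has dimension $n-1$, and $\Pi_{n,k}$ is a face of it. The minimum of $\kappa$ on $\Pi_{n,k}$ is attained only at $P_{\rho_k}$. In particular, $\rho_1,\dots,\rho_n$ are essential.
\end{lemma}

\begin{proof}
The largest hole of $\lambda$ is $\lambda_1$. Hence
\begin{equation}\label{eq_triang}
 P_\lambda(q^k)=0\ \text{ if }\lambda_1<k\le n,\qquad (-1)^{n-k}P_\lambda(q^k)>0\ \text{ if }\lambda_1=k.
\end{equation}
It follows that $\Pi_{n,k-1}$ is a face of $\Pi_{n,k}$ and that the $P_{\rho_k}$ are linearly independent. This proves the first sentence.

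Let $\lambda_1\le k$ and $\lambda\ne\rho_k$. Then $\lambda'_1\ge\lambda'_k+2$. Among the first $k$ columns, move a box from the last longest one to the first shortest one. Two particles approach each other and keep their sum, so $\kappa=\sum q^{-x}$ strictly decreases.
\end{proof}

\begin{proposition}\label{P_dual}
A derangement function $f$ is a character if and only if $\Phi_f(P_\varnothing)\ge0$ and $\Phi_f(P_\lambda)\ge0$ for all essential $\lambda$. Moreover,
$$F_n(q)=1+\#\{\text{vertices of }\Pi_n\},\qquad E_n(q)=1+\#\{\text{facets of }\Pi_n\},$$
and $\Der_n(q)$ is a simplex if and only if $\rho_1,\dots,\rho_n$ are the only essential diagrams.
\end{proposition}

\begin{proof}
Let $0<|\lambda|<n$. Moving the smallest particle down by $n-|\lambda|$ gives a diagram of size $n$. Moving it up to the hole $\lambda_1$ gives a diagram smaller than $\lambda$. A monic polynomial depends affinely on each of its roots, so $P_\lambda$ is a convex combination of the two resulting polynomials. By induction on $|\lambda|$, every $P_\lambda$ lies in the convex hull of $P_\varnothing$ and $\Pi_n$.

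This hull is an $n$-dimensional pyramid with base $\Pi_n$, since $P_\varnothing$ has a different constant term. All its vertices are types of irreducible characters. By Theorem \ref{T_Fourier}, the cone of derangement characters is dual to the cone over the pyramid, and the claims follow.
\end{proof}

We now give a way to show that a diagram is not essential. Let $x\ne y$ be particles of $\lambda$. We draw an arrow $x\to y$ if there are holes $h<h'$ with $h+h'=x+y$ such that
$$
 \text{either}\quad x<h<h'<y\qquad\text{or}\quad h<y<x<h'.
$$
The resulting directed graph does not depend on $q$.

\begin{lemma}\label{L_cycle}
If $|\lambda|=n$ and the graph of $\lambda$ has a directed cycle, then $\lambda$ is not essential.
\end{lemma}

\begin{proof}
Given an arrow $x\to y$, move the particles $x,y$ to the holes $h,h'$. This gives a diagram $\mu\ne\lambda$ of size $n$, and
$$
 \frac{P_\mu}{P_\lambda}-1=\gamma\left(\frac z{z-q^y}-\frac z{z-q^x}\right),\qquad \gamma=\frac{q^x+q^y-q^h-q^{h'}}{q^y-q^x}.
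$$
For both kinds of arrows $\gamma>0$, by convexity of the exponential. Along a cycle the expressions in brackets add up to zero. Thus $\sum\gamma^{-1}(P_\mu-P_\lambda)=0$, and $P_\lambda$ is a convex combination of the $P_\mu$.
\end{proof}

\begin{theorem}\label{T_upper}
An essential diagram has at most $2\log_{3/2}(n+1)$ distinct row lengths. Consequently $F_n(q)\le e^{C\log^2n}$ and $E_n(q)\le e^{Cn\log^2n}$ for an absolute constant $C$.
\end{theorem}

\begin{proof}
Call a pair of consecutive holes $a<b$ with $b-a\ge2$ a \emph{run} of \emph{span} $b-a$. Runs correspond to the indices $j$ with $\lambda_j>\lambda_{j+1}$, that is, to the distinct row lengths. Their spans lie between $2$ and $n+1$.

Suppose that $(a,b)$ and $(a',b')$ are runs with $b<a'$, and that their spans $g,g'$ differ by a factor less than $3/2$. We claim that there is a cycle. The argument uses only these two runs, and reflecting the line reverses all arrows. So we may assume that $d=g'-g$ satisfies $0\le d<g/2$. Take any particle $b-u$ of the first run, $0<u<g$. If $u>d$, there are arrows
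$$b-u\ \to\ a'+u\ \to\ b-(u-d),$$
given by the holes $b,a'$ and by the holes $a,b'$. If $u\le d$, the holes $a,b$ give an arrow $b-u\to a+u$. So from every particle of the first run a path of positive length leads back into this run. This proves the claim.

Among any three runs, the first and the last satisfy $b<a'$. Hence an essential diagram has at most two runs with span in each interval $[(3/2)^i,(3/2)^{i+1})$, $1\le i\le\log_{3/2}(n+1)$.

There are at most $(n^2+1)^m$ diagrams of size $n$ with at most $m$ distinct row lengths, which gives the bound on $F_n(q)$. A facet of $\Pi_n$ is determined by $n-1$ of its vertices, which gives the bound on $E_n(q)$.
\end{proof}

\section{The simplex property}\label{S_simplex}

\begin{theorem}\label{T_simplex}
Let $n\ge2$. For every prime power $q$, the polytope $\Der_n(q)$ is a simplex if and only if $n\in\{2,3,4,5,6,8,9,11,12\}$.
\end{theorem}

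The cases $n\le22$ go back to \cite{GK}, but the proof does not use them. Shifting all particles by the same amount only rescales $z$, and we do so when convenient. We write $[a,b]$ for an interval of integers.

\begin{proof}
\emph{The listed values of $n$.} Let $\lambda$ be essential, with $\ell$ rows. Shift the smallest particle to $0$. The holes are then the negative integers and the elements of $B=\{\lambda_j+\ell-j:j\le\ell\}$. Let $m=\max B$. We claim that
\begin{equation}\label{eq_closed}
 b,b'\in B,\quad b\ne b',\quad b+b'\le m\quad\Longrightarrow\quad b+b'\in B.
\end{equation}
Otherwise $x=b+b'$ is a particle, and there is a cycle $0\to x\to0$, given by the holes $b,b'$ and $x-m,m$.

If $\lambda_\ell=1$, then \eqref{eq_closed} makes $B\setminus\{1\}$ an interval, so $\lambda$ is one of the $\rho_k$. The same conclusion holds if $\ell\le2$. For the listed $n$, only five further diagrams with $\lambda_\ell\ge2$ satisfy \eqref{eq_closed} and differ from all $\rho_k$. Each of them has a cycle:
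$$
\begin{array}{llll}
\lambda & B & \text{cycle} & \text{holes giving the arrows}\\ \hline
(4,3,2)&\{2,4,6\}&1\to5\to3\to1&(2,4),\ (2,6),\ (-2,6)\\
(5,4,2)&\{2,5,7\}&1\to6\to3\to1&(2,5),\ (2,7),\ (-3,7)\\
(5,3,3)&\{3,4,7\}&1\to6\to5\to1&(3,4),\ (4,7),\ (-1,7)\\
(4,3,2,2)&\{2,3,5,7\}&1\to6\to4\to1&(2,5),\ (3,7),\ (-2,7)\\
(5,4,3)&\{3,5,7\}&2\to6\to4\to2&(3,5),\ (3,7),\ (-1,7)
\end{array}
$$
By Lemma \ref{L_cycle} and Proposition \ref{P_dual}, $\Der_n(q)$ is a simplex.

\smallskip
\emph{The other values of $n$.} We shall find a diagram $\lambda$ of size $n$, an index $j\ge1$ and a convex combination
\begin{equation}\label{eq_Q}
 P_\lambda=\sum_{i>j}c_iP_{\rho_i}+cQ,\qquad c>0,
\end{equation}
in which $Q$ vanishes at $q^{j+1},\dots,q^n$ and $\kappa(Q)<\kappa(P_{\rho_j})$. This is enough. Indeed, if $\Der_n(q)$ were a simplex, then $P_\lambda=\sum_i c'_iP_{\rho_i}$ with $c'_i\ge0$. Evaluating at $q^n,\dots,q^{j+1}$ and using \eqref{eq_triang}, we would get $c'_i=c_i$ for $i>j$. Hence $Q\in\Pi_{n,j}$, contrary to Lemma \ref{L_rho}.

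We describe a polynomial by the multiset of exponents of its roots. We use the following rule. If $b<x<a<a'<y<b'$ and $x+y=a+a'=b+b'$, then the quadratic $\{x,y\}$ is a convex combination of $\{a,a'\}$ and $\{b,b'\}$ with positive coefficients.

Let $n=Ak-D$ with $A\ge3$, $D\ge2$ and $s=k-D\ge1$. Take $\lambda=(k^{A-2},k-1,s+1)$ and shift all exponents by $A$. Apart from the common particles above $k+A$, we have
$$
 \lambda:\ [1,s+1]\cup[s+3,k]\cup\{k+2\},\qquad \rho_k:\ [1,s]\cup[s+2,k+1].
$$
Apply the rule to the pair $\{s+1,k+2\}$, with inner pair $\{s+2,k+1\}$ and outer pair $\{s+3-A,k+A\}$. It expresses $P_\lambda$ through $P_{\rho_k}$ and a polynomial $Q_1$. Apart from $[k+A,n+A]$, the exponents of the latter are
$$Q_1:\ [1,s]\cup\{s+3-A\}\cup[s+3,k].$$

Suppose first that $D<A$ and $s\ge A-2$. The corresponding particles of $\rho_{k-1}$ are $[0,k-1]\setminus\{A-D\}$. So $\kappa(P_{\rho_{k-1}})-\kappa(Q_1)$ is a positive multiple of
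$$
 \bigl(1-t^{A-D}-t^{s+3-A}\bigr)+t^{s+1}+\bigl(t^{s+2}-t^k\bigr)>0 .
$$
This is \eqref{eq_Q} with $j=k-1$. The choice $A=3$, $D=2$, $k\ge3$ covers $n=7,10,13,16,\dots$. The choices $(A,D,k)=(4,2,4)$ and $(4,3,5)$ cover $n=14$ and $n=17$.

Suppose next that $A=3$, $D\in\{3,4\}$ and $s\ge D$. Now the particles of $\rho_{k-1}$ below $k+3$ are $[1,s+2]\cup[s+4,k]$. Apply the rule to the pair $\{s,s+3\}$ in $Q_1$, with inner pair $\{s+1,s+2\}$ and outer pair $\{s+1-D,k+2\}$. It expresses $Q_1$ through $P_{\rho_{k-1}}$ and a polynomial $Q_2$. Apart from $[k+2,n+3]$,
$$
 Q_2:\ [1,s]\cup\{s+1-D\}\cup[s+4,k],\qquad\rho_{k-2}:\ [0,k-2]\setminus\{6-D\}.
$$
So $\kappa(P_{\rho_{k-2}})-\kappa(Q_2)$ is a positive multiple of
$$
 \bigl(1-t^{6-D}-t^{s+1-D}\bigr)+\Bigl(\sum_{x=s+1}^{k-2}t^x-\sum_{x=s+4}^kt^x\Bigr)>0 .
$$
This is \eqref{eq_Q} with $j=k-2$. It covers $n=15,18,21,\dots$ and $n=20,23,26,\dots$, which are all the remaining values.
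\end{proof}

\section{Faces formed by diagrams with few rows}\label{S_rows}

For a finite set $H\subset\mathbb Z$ and a function $\varphi$ on $\mathbb Z$ put
$$
 R_H(z)=\prod_{h\in H}\frac1{z-q^h},\qquad \varphi[H]=\sum_{h\in H}\frac{\varphi(h)}{\prod_{h'\in H\setminus\{h\}}(q^h-q^{h'})}.
$$
Thus $\varphi[H]$ is a divided difference at the points $q^h$. It is a weighted sum of the residues of $R_H$, and hence a linear function of $R_H$.

\begin{proposition}\label{P_face}
Let $A\ge2$ and $w\ge1$ be integers with $n\ge5A^3w$. There is a finite family $\mathcal H$ of $A$-element sets of integers with sum $n+\binom{A+1}2$, containing all such sets of diameter at most $w$, for which the convex hull of $\{R_H:H\in\mathcal H\}$ is affinely isomorphic to a face of $\Pi_n$.
\end{proposition}

\begin{proof}
Write $n=Ak-D$ with $Aw\le D<Aw+A$. Then $k\ge5A^2w\ge(A+1)D+5$. We show that the diagrams with at most $A$ rows span a face of $\Pi_{n,k}$.

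For $|\lambda|=n$ and $\lambda_1\le k$ let $Y=\{i-\lambda'_i+A:i\le k\}$, and write $q^Y=(q^y)_{y\in Y}$. The numbers $e_i(q^Y)$ and $\sum_{y\in Y}q^{-y}$ are affine functions on $\Pi_{n,k}$. Put $Z=[1,k-D]$ and $S=Dk-\binom D2+D$. With $h_j$ the complete symmetric polynomials, consider the affine function
$$
 \Theta(Y)=\sum_{y\in Y}q^{-y}-\sum_{y\in Z}q^{-y}-q^{-S}\sum_{i+j=D-1}(-1)^je_i(q^Y)\,h_j(q^Z).
$$

If $\lambda$ has at most $A$ rows, then $Y\supset Z$, and $Y\setminus Z$ consists of $D$ integers with sum $S$. The last sum equals $e_{D-1}(q^{Y\setminus Z})$, and so $\Theta(Y)=0$.

If $\lambda$ has more than $A$ rows, then the two smallest elements of $Y$ are at most $0$ and at most $A+2$. Since $\sum_{y\in Z}q^{-y}<1$, the difference of the first two sums exceeds $q^{-A-2}$. Furthermore,
$$e_i(q^Y)\le4q^{i(k+A)-\binom i2},\qquad h_j(q^Z)\le4q^{j(k-D)}.$$
For $i+j=D-1$ the product of these bounds is largest at $j=0$. So the last term of $\Theta$ is at most
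$$16D\,q^{(D-1)A-k-1}<q^{-A-2}$$
in absolute value, and $\Theta(Y)>0$.

Thus $\Theta=0$ cuts out the desired face. For a diagram in this face let $H=[1,k+A]\setminus Y$. After rescaling $z$ and dividing by a fixed polynomial, $P_\lambda$ becomes $R_H$. The sets $H$ which occur are all the $A$-element sets with sum $n+\binom{A+1}2$ and maximum at most $k+A$. The mean of a set with this sum is at most $k+A-D/A\le k+A-w$. So every such set of diameter at most $w$ occurs.
\end{proof}

\section{The number of facets}\label{S_facets}

The proof of Theorem \ref{T_upper} shows that the gaps between the holes of an essential diagram must lie on different scales. In the opposite direction, we show that gaps on different scales do give essential diagrams when they are arranged like the marks on a binary ruler. We begin with a positivity property of truncated powers.

\begin{lemma}\label{L_spline}
Let $h_1<\dots<h_p$ be integers with $h_p>0$, and let $N(z)=\prod_{i=0}^{p-2}(z-q^{-i})$. Then
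$$
 \sum_{j:\,h_j>0}\frac{N(q^{h_j})}{\prod_{j'\ne j}(q^{h_j}-q^{h_{j'}})}>\frac14,
$$
and the absolute values of the terms add up to at most $32$.
\end{lemma}

\begin{proof}
The sum is $\varphi[h_1,\dots,h_p]$, where $\varphi(h)=N(q^h)$ for $h>0$ and $\varphi(h)=0$ otherwise. If $x\notin H$ lies between $\min H$ and $\max H$, then $\varphi[H]$ is a convex combination of the two divided differences in which $x$ replaces $\min H$ or $\max H$. The coefficients do not depend on $\varphi$. Iterating, we write our sum as a convex combination of the numbers $\varphi[m-p+1,\dots,m]$ with $m\le h_p$.

Such a number is $0$ for $m\le0$. It is $1$ for $m>0$, because then $\varphi(h)=N(q^h)$ at all $p$ points. Comparing the coefficients of $\varphi(h_p)$, we see that $m=h_p$ has weight
$$\prod_{i=1}^{p-1}\frac{1-q^{-i}}{1-q^{h_{p-i}-h_p}}>\frac14 .$$
Finally, the $j$-th term of the sum is at most $16\,t^{p-j}$ in absolute value.
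\end{proof}

Let $A\ge2$ be a power of $2$. For $1\le p<A$ let $d(p)$ be twice the largest power of $2$ dividing $p$. List $1,\dots,A-1$ as $p_1,\dots,p_{A-1}$ so that $d(p_i)$ is nondecreasing. For an integer $K$ put
$$M_0=A,\qquad M_i=K\,d(p_i)^3M_{i-1}.$$
We call a set of integers $a_1<\dots<a_A$ a \emph{ruler} if
$$M_i\le a_{p_i+1}-a_{p_i}<2M_i\qquad\text{for }1\le i<A.$$

\begin{proposition}\label{P_ruler}
There is an absolute constant $K$ with the following property. Let $H_0$ be a ruler, and let $R_{H_0}=\sum_Hc_HR_H$ be a finite sum with all $c_H>0$, over $A$-element sets having the same sum as $H_0$. Then every $H$ equals $H_0$.
\end{proposition}

\begin{proof}
We take $K=200K_1$, where $K_1$ is a large absolute integer. Write $H_0=\{a_1<\dots<a_A\}$ and $H=\{h_1<\dots<h_A\}$. The sign of the residue of $R_H$ at $q^{h_j}$ is $(-1)^{A-j}$. Hence the largest and the smallest poles occurring in the sum cannot cancel, and $a_1\le h_1$, $h_A\le a_A$ for all $H$. We shall prove that for all $H$
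\begin{equation}\label{eq_gap}
 h_p\le a_p,\qquad h_{p+1}\ge a_{p+1},
\end{equation}
successively for $p=p_{A-1},p_{A-2},\dots,p_1$. Together these inequalities give $H=H_0$.

\emph{Step 1: a convex function.} Fix $p=p_i$ and assume \eqref{eq_gap} for $p_{i+1},\dots,p_{A-1}$. Shift so that $a_p=0$, and put
$$M=a_{p+1},\qquad d=d(p),\qquad L=4M_{i-1},\qquad\Gamma=3dL,\qquad T=K_1\Gamma .$$
Then $d^2T\le M/16$. The gaps of $H_0$ at $p_1,\dots,p_{i-1}$ add up to at most $L$.

Cut $\{1,\dots,A\}$ after each of $p_{i+1},\dots,p_{A-1}$. The resulting clusters have at most $d$ elements each. One of them is $I=[p-d/2+1,p+d/2]$. By the induction hypothesis, each $h_j$ lies between the smallest and the largest of the $a$'s in its cluster. Hence $-L\le h_j\le M+L$ for $j\in I$. Also $\sum_{j\notin I}|h_j-a_j|\le dL$, and so $|\sum_{j\in I}(h_j-a_j)|\le dL$. Define
$$
 U(\xi)=\sum_{j\le p}(h_j-\xi)_++\sum_{j>p}(\xi-h_j)_+ .
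$$
This function is convex and vanishes at $h_p$. For $0\le\xi\le M$ only the indices in $I$ contribute, so there $U$ is $d$-Lipschitz. Moreover,
$$
 U(0)-U(M)=\Bigl(\sum_{j\in I}h_j-\frac{dM}2\Bigr)+\sum_{j\in I}\bigl((-h_j)_+-(h_j-M)_+\bigr).
$$
Since $|\sum_{j\in I}a_j-dM/2|\le dL$, we obtain
\begin{equation}\label{eq_balance}
 |U(0)-U(M)|\le\Gamma .
\end{equation}

\emph{Step 2: a linear functional.} Let $N$ be as in Lemma \ref{L_spline}. Put $W=q^{M/2}$, $\xi_0=M-2dT-\frac12$ and
$$
 G_H(z)=\frac{N(z)}{(1+z/W)\prod_{j\le p}(z-q^{h_j})\prod_{j>p}(1-zq^{-h_j})}.
$$
Let $\Psi(H)$ be the sum of the residues of $G_H$ at the points $q^{h_j}$ with $0<h_j<\xi_0$. Then $\Psi(H)$ is a positive multiple of $(-1)^{A-p}\varphi[H]$, where $\varphi(h)=N(q^h)/(q^h+W)$ for $0<h<\xi_0$ and $\varphi(h)=0$ otherwise. Also $\sum_Hc_H\varphi[H]=\varphi[H_0]=0$. So the inequality $h_p\le0$ will follow for all $H$ once we show that
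\begin{equation}\label{eq_Psi}
 \Psi(H)=0\ \text{ if }h_p\le0,\qquad\Psi(H)>0\ \text{ if }h_p>0.
\end{equation}

\emph{Step 3: the case $h_p\le T$.} Here $U(0)\le d(T+L)/2$. By \eqref{eq_balance}, $M-h_{p+1}\le U(M)\le2dT$. Thus $h_{p+1}>\xi_0$, and only indices $j\le p$ contribute to $\Psi(H)$. If $h_p\le0$, then $\Psi(H)=0$. If $h_p>0$, the residues are the terms of Lemma \ref{L_spline}, multiplied by the factors
$$
 \bigl(1+q^{h_j}/W\bigr)^{-1}\prod_{j'>p}\bigl(1-q^{h_j-h_{j'}}\bigr)^{-1}=1+O(2^{-M/4}).
$$
The implied constant is absolute and $M\ge K$. So $\Psi(H)>0$ when $K_1$ is large.

\emph{Step 4: the case $h_p>T$.} We have $U(0)\ge h_p>T$. Also $h_p\le M$, since otherwise $U(0)>M$ and $U(M)\le dL$, contrary to \eqref{eq_balance}. As $U$ is convex and vanishes at a point of the segment from $0$ to $M$,
$$U(M/2)\le\tfrac12\max\bigl(U(0),U(M)\bigr)\le\tfrac12U(0)+\Gamma .$$
With the Lipschitz property and \eqref{eq_balance} this gives
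\begin{equation}\label{eq_margins}
\begin{aligned}
 U(\tfrac12)-U(M/2)&\ge T/2-2\Gamma,\\
 U(\xi_0)+(\xi_0-M/2)-U(M/2)&\ge M/2-4d^2T\ge M/4 .
\end{aligned}
\end{equation}
Now write
$$
 zG_H(z)=\frac{\prod_{m=0}^{p-2}(1-q^{-m}/z)}{(1+z/W)\prod_{j\le p}(1-q^{h_j}/z)\prod_{j>p}(1-zq^{-h_j})}.
$$
The $h_j$ are distinct integers and $q\ge2$. Hence $\prod_j(1+q^{-|h_j-\xi|})$ is bounded above by an absolute constant for every real $\xi$. For $\xi\in\mathbb Z+\frac12$ the product $\prod_j(1-q^{-|h_j-\xi|})$ is bounded below by a positive absolute constant. It follows that, with absolute constants $c_1,C_1>0$,
$$
\begin{aligned}
 -\operatorname{Res}_{z=-W}G_H&\ge c_1\,q^{-U(M/2)},\\
 |zG_H(z)|&\le C_1\,q^{-U(1/2)}&&\text{for }|z|=q^{1/2},\\
 |zG_H(z)|&\le C_1\,q^{-U(\xi_0)-(\xi_0-M/2)}&&\text{for }|z|=q^{\xi_0}.
\end{aligned}
$$
The poles of $G_H$ between the two circles are $-W$ and those counted in $\Psi(H)$. The residue theorem and \eqref{eq_margins} give
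$$
 \Psi(H)\ge q^{-U(M/2)}\bigl(c_1-C_12^{-(T/2-2\Gamma)}-C_12^{-M/4}\bigr),
$$
which is positive when $K_1$ is large. This proves \eqref{eq_Psi}.

\emph{Step 5: the second inequality.} We now know that $h_p\le0$ for all $H$, and by Step 3 that $h_{p+1}>0$. Let $x$ be the least value of $h_{p+1}$ over all $H$. Every $H$ containing $x$ has it as its $(p+1)$-st element. So the residues at $q^x$ have a common sign, and $x\in H_0$. Since $x>0$, we get $x\ge M$. This completes the proof of \eqref{eq_gap}.
\end{proof}

\begin{theorem}\label{T_facets}
There are absolute constants $c,C>0$ such that $e^{c\log^2n}\le F_n(q)\le e^{C\log^2n}$ for all $n\ge2$ and all $q$.
\end{theorem}

\begin{proof}
The upper bound is in Theorem \ref{T_upper}. Since $F_n(q)\ge3$, we may assume that $n$ is large. The exponent of $2$ in $(A-1)!$ is less than $A$, so $\prod_{p<A}d(p)\le4^A$. Hence a ruler has diameter at most $w=4A(64K)^A$. Let $A$ be the largest power of $2$ with $5A^3w\le n$. Then $A$ is at least a positive constant times $\log n$.

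A ruler with $a_1=0$ can be shifted to have sum $n+\binom{A+1}2$ if its sum lies in the right class modulo $A$. The gap $a_A-a_{A-1}$ enters the sum with coefficient $1$, and it ranges over an interval whose length is divisible by $A$. So the number of rulers with the required sum is
$$A^{-1}M_1\cdots M_{A-1}\ge2^{\binom A2}.$$
By Propositions \ref{P_face} and \ref{P_ruler}, they give distinct vertices of a face of $\Pi_n$.
\end{proof}

\section{The number of extreme characters}\label{S_extremes}

\begin{theorem}\label{T_extremes}
There are absolute constants $c,C>0$ such that $e^{cn}\le E_n(q)\le e^{Cn\log^2n}$ for all $n\ge2$ and all $q$.
\end{theorem}

\begin{proof}
Again only the lower bound for large $n$ remains. A face of a polytope has no more facets than the polytope itself. So it is enough to find a face of $\Pi_n$ with exponentially many facets.

Let $L=\lfloor n/108000\rfloor$ and $\Lambda=100L$. Apply Proposition \ref{P_face} with $A=3$ and $w=8\Lambda$. Shift the triples of $\mathcal H$ so that their sum is some $\varepsilon\in\{0,1,2\}$. Put
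$$
 S_1=\{-4\Lambda-3l:0\le l\le L\},\qquad S_3=3\Lambda+\{0,1,3,4\},
$$
$$
 S_2=\{\varepsilon-i-j:i\in S_1,\ j\in S_3\},\qquad S=S_1\cup S_2\cup S_3 .
$$
The sets $S_1,S_2,S_3$ lie within $\Lambda/10$ of $-4\Lambda$, $\Lambda$, $3\Lambda$. Suppose that both outer points of a triple with sum $\varepsilon$ belong to $S$. Then they must belong to $S_1$ and $S_3$, and the middle point belongs to $S_2$.

The triples contained in $S$ span a face. To see this, put $\varphi=0$ on $S$ and $\varphi(h)=\theta^{|h-\varepsilon/3|}$ off $S$. In $\varphi[H]$ the outer points have positive coefficients, and both are farther from $\varepsilon/3$ than the middle point. If $H\not\subset S$, then one of the outer points lies off $S$. So for large $\theta$ we have $\varphi[H]>0$ for all $H\in\mathcal H$ not contained in $S$.

The facets of this face correspond to the extreme rays, modulo the lineality space, of the cone $\mathcal C$ of functions $\varphi$ on $S$ with $\varphi[H]\ge0$ for all its triples. Explicitly, $\mathcal C$ is given by
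\begin{equation}\label{eq_chord}
 \varphi(m)\le\alpha_{ij}\varphi(i)+(1-\alpha_{ij})\varphi(j),\qquad\alpha_{ij}=\frac{q^j-q^m}{q^j-q^i},
\end{equation}
for $i\in S_1$, $j\in S_3$ and $m=\varepsilon-i-j$. Each $m\in S_2$ occurs in one or two of these inequalities. Two neighbours $i,i-3$ in $S_1$ share two values of $m$, coming from the pairs $(i,j)$ and $(i-3,j+3)$ with $j=3\Lambda$ or $j=3\Lambda+1$. Put $x=q^{m-j}$. Then $q^{i-j}\le x^2$, and
$$
 \frac{\alpha_{ij}}{\alpha_{i-3,j+3}}=1-(1-t^3)x+O(x^2),\qquad x\le2^{-\Lambda}.
$$
Passing from $j$ to $j+1$ multiplies $x$ by $t^2$. So the two choices of $j$ give different ratios.

For each of the $L$ pairs of neighbours choose one of the two values of $j$. Define $\varphi$ as follows. Put $\varphi=0$ on $S_3$ and $\varphi(-4\Lambda)=1$. Extend it along $S_1$ by $\alpha_{i-3,j+3}\,\varphi(i-3)=\alpha_{ij}\,\varphi(i)$, with the chosen $j$. For $m\in S_2$ let $\varphi(m)$ be the largest value allowed by \eqref{eq_chord}.

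For a chosen $j$, both inequalities at the shared point $m$ are equalities. For the other $j$ only one of them is. So the $2^L$ functions $\varphi$ lie in the relative interiors of different faces of $\mathcal C$. On such a face a function is determined, through the equalities, by its values on $S_3$ and at $-4\Lambda$. The face therefore has dimension at most $5$, and is determined by at most $5$ extreme rays. Hence $\mathcal C$ has at least $2^{L/5}-1$ extreme rays.
\end{proof}

\section{Connection to the characters of the symmetric groups}\label{S_sym}

A derangement character restricts to a block character of $\Sym_n$. The limit $q\to1$ of our formulas, however, describes another statistic on $\Sym_n$, the number of fixed points. The test of Theorem \ref{T_upper} holds for it too.

\begin{proposition}
A real function on $\Sym_n$ which depends only on the number of fixed points is positive definite if and only if its Fourier coefficients are nonnegative at all diagrams with at most $2\log_{3/2}(n+1)$ distinct row lengths.
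\end{proposition}

\begin{proof}
Such functions are spanned by the permutation characters on $(n-j)$-tuples of distinct points. The multiplicity of $\lambda$ in the $j$-th of them is $\sum\dim\mu$, over the horizontal strips $\lambda/\mu$ of size $j$. With $l_i$ as in Section \ref{S_Fourier} we have $\dim\lambda/|\lambda|!=\pm\det[l_i^{\,j-1}/l_i!]$, where the sign depends only on $n$. As in the proof of Theorem \ref{T_Fourier}, summing over all horizontal strips gives
$$
 \frac{n!}{\dim\lambda}\sum_\mu\frac{\dim\mu}{|\mu|!}\,y^{|\lambda/\mu|}=\frac{\det\bigl[l_i^{\,j-1}+y\,l_i(l_i-1)^{j-1}\bigr]}{\det\bigl[l_i^{\,j-1}\bigr]}.
$$
The right-hand side is a symmetric polynomial of degree at most $1$ in each $l_i$. So the Fourier coefficient at $\lambda$, divided by $\dim\lambda$, is a linear function of $\overline P_\lambda=\prod_{x\in X(\lambda)}(z-x)$. For an arrow $x\to y$, given by holes $h,h'$ and leading to the diagram $\nu$,
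$$
 \frac{\overline P_\nu}{\overline P_\lambda}-1=\frac{hh'-xy}{y-x}\left(\frac1{z-y}-\frac1{z-x}\right),
$$
and the first factor is positive. Thus Lemma \ref{L_cycle} holds for the convex hull of the $\overline P_\lambda$. By the proof of Theorem \ref{T_upper}, every vertex of this hull has at most $2\log_{3/2}(n+1)$ distinct row lengths.
\end{proof}

\end{document}
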